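\documentclass{article}
\usepackage{amsmath,amssymb}

\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\dbar{\bar\partial}
\def\pf{\noindent{\bf Proof: }}
\def\qed{\hfill\vrule height6pt width6pt depth0pt\bigskip}

\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{co}[thry]{Corollary}
\newtheorem{lm}[thry]{Lemma}

\begin{document}

\title{A Mittag-Leffler problem on the cyclic cover and class $VII$ surfaces with $b_2=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
We give a short proof of Teleman's theorem on the existence of curves on class $VII$ surfaces with $b_2=1$. The proof uses only linear analysis. It needs no gauge theory, not even Donaldson's diagonalization theorem.

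As in OpenAI's recent work on the Global Spherical Shell conjecture, an index computation yields a divisor on the infinite cyclic cover, and the difficulty is to show that its components descend to the surface. We do this by solving a Mittag-Leffler problem. A component which does not descend would have a translate whose normalization is a punctured sphere, and a coordinate at the puncture would be the product of two holomorphic functions which both vanish there.
\end{abstract}

\section{Introduction}

\subsection{The main result}

Let $X$ be a surface of class $VII$, that is, a connected compact complex surface whose first Betti number is $1$ and whose Kodaira dimension is $-\infty$. Write $\cK$ for its canonical bundle and $K$ for the rational Chern class $c_1^\Q(\cK)$. The following identities are classical (see \cite{BHPV}, Ch.~IV):
$$h^{1,0}(X)=0\ ,\quad \chi(\cO_X)=0\ ,\quad b_+(X)=0\ ,\quad K^2=-b_2(X)\ .$$
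Our purpose is to give a simple proof of the main theorem of \cite{Te1}.

\begin{thry}[Teleman]\label{main}
On every class $VII$ surface $X$ with $b_2(X)=1$ there is an effective divisor $C>0$ such that
$$c_1^\Q(\cO(C))\in\{-K,\ 0,\ K,\ 2K\}\ .$$
\end{thry}

We assume neither that $X$ is minimal nor that $H_1(X,\Z)$ is torsion free. As explained in \cite{Te1}, Nakamura's results \cite{Na} then give a global spherical shell in every minimal class $VII$ surface with $b_2=1$.

Two approaches to this theorem are known. Teleman's proof studies a moduli space of instantons; see \cite{Te3} for a streamlined outline and \cite{Te2} for the case $b_2=2$. It relies on the Kobayashi-Hitchin correspondence, Uhlenbeck compactness, local models at the reducible solutions, and a theorem on families of non-filtrable bundles.

The second approach is OpenAI's proof of the Global Spherical Shell conjecture for all $b_2>0$ \cite{Op}, which Li has reworked and simplified in several places \cite{Li}. There one constructs divisors on the infinite cyclic cover of $X$ by weighted index theory, and then proves that their components are compact. (The question of open components of such divisors had arisen in \cite{DT}.) In \cite{Op} the compactness proof uses area growth bounds, residue currents in weighted Sobolev spaces of negative order, Koebe uniformization, a uniform estimate on long cylinders, and a gauge estimate based on Trudinger's inequality. Li (\cite{Li}, section 5) replaces the last three tools by more classical function theory. He keeps the residue currents, and treats the genus, the simple connectivity and the conformal type of a component in three successive stages.

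We follow the second approach, but replace the compactness proof by the elementary argument of section \ref{ML}, which needs no area bound, no current and no uniformization theorem. As a result, the analysis can be done with smooth forms, and with line bundles having one fixed rate of decay. We also replace Donaldson's theorem on definite intersection forms, used in \cite{Op}, by Gauss's lemma on polynomials.

\subsection{Tools from elliptic theory}\label{tools}

Let $Y$ be a covering space of a compact Hermitian surface, with the lifted metric. All our bundles on $Y$ carry a metric and a connection which, outside a compact set, are lifted from the base. We denote by $W$ the space of smooth $(0,*)$-forms, with values in such a line bundle, whose covariant derivatives of all orders $\geq0$ are in $L^2$. By the Sobolev inequality these forms tend to $0$ at infinity with all their derivatives.

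An operator $\eth$ of Dirac type on $Y$ is {\it coercive at infinity} if an $L^2$ estimate $\|u\|\leq C\|\eth u\|$ holds for all smooth $u$ with compact support in the complement of a fixed compact set. We need two standard facts.

\medskip
\noindent{\bf Hodge theory.} {\it Let $\delta$ be an integrable semiconnection on a line bundle over $Y$, whose coefficients are bounded with all their derivatives. If $\eth=\delta+\delta^*$ is coercive at infinity, then $\eth:L^2_1\to L^2$ is Fredholm. Its kernel lies in $W$ and is isomorphic, degree by degree, to the cohomology of $(W,\delta)$.}

\medskip
The proof is the same as on a compact manifold. The operator $\eth$ is self-adjoint because $Y$ is complete, and Fredholm by coercivity and Rellich's lemma. The local elliptic estimates are uniform, so $W=\ker\eth\oplus\delta W\oplus\delta^*W$.

\medskip
\noindent{\bf The relative index theorem} (\cite{GL}, Theorem 4.18; \cite{BB}, Theorem 1.21). {\it Consider two operators of Dirac type on $Y$ which agree outside a compact set $Q$ and which, together with their adjoints, are coercive at infinity. Embed a neighbourhood of $Q$ in a closed manifold, and extend the two operators to operators of Dirac type on it which still agree outside $Q$. Then the difference of the two indices is the same on $Y$ as on the closed manifold.}

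\subsection{The strategy of the proof}

Suppose that Theorem \ref{main} fails for $X$, and let $Y$ be the infinite cyclic cover of $X$. The proof has three steps.

\begin{enumerate}
\item There is a class $e\in H^2_c(Y,\Z)$ with $e^2=K\cdot e<0$ (section \ref{background}).

\item For a holomorphic line bundle on $Y$ which is asymptotically trivial, the Dolbeault complex of exponentially decaying forms has
$$\dim H^1<\infty\ ,\qquad H^2=0\ .$$
Its Euler characteristic shows that a bundle $\cL$ of this kind with Chern class $e$ has a bounded holomorphic section $s\ne0$ (section \ref{complex}).

\item The components of the zero divisor $D$ of $s$ lie over curves of $X$ (section \ref{ML}).
\end{enumerate}

The main observation concerns the third step. Let $\sigma$ be a product of translates of $s$. Since $H^2$ vanishes for {\it every} asymptotically trivial bundle, one can divide a $(0,2)$-form by $\sigma$, solve the $\dbar$-equation, and multiply the solution by $\sigma$. The result is a solution which {\it vanishes on the curve $\sigma=0$}. This lets us solve $\dbar$-problems on that curve without knowing anything about its geometry at infinity.

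If a component of $D$ does not descend to $X$, we find in this way, on one of its translates, a decaying meromorphic section $\beta$ of $\cL^{-1}$ with a single simple pole. The function $s\beta$ then has degree one, but it vanishes twice at infinity.

The second step is due to \cite{Op}, where Taubes's Fourier method for periodic ends \cite{Ta} is adapted to the Dolbeault complex. The two lemmas of section \ref{cover} are also in \cite{Op}, and the use of eigenvectors of the deck transformation (Lemma \ref{liouville}) appears in \cite{Li}. We include proofs of all these statements. Two further ideas come from \cite{Op}: to obtain $e$ by cutting a finite cover along a hypersurface, and to play infinitely many translates of a curve against one finite dimensional cohomology space. To our knowledge, the division argument, the resulting proof of Theorem \ref{descent}, and the use of Gauss's lemma in Proposition \ref{class} are new.

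\section{Background material}\label{background}

{\bf Assumption:} {\it From now on $X$ is a class $VII$ surface with $b_2=1$ on which no effective divisor $C>0$ has rational class $-K$, $0$, $K$ or $2K$.}

\subsection{The cyclic cover and the flat line bundles}\label{cover}

Let $\pi:Y\to X$ be the infinite cyclic cover defined by a generator of $H^1(X,\Z)$, and let $T$ generate its deck group. We keep the symbols $\cO$, $\cK$, $K$ on all covers of $X$. Integrating a closed 1-form gives a proper smooth function
$$t:Y\to\R\ ,\qquad t\circ T=t+1\ .$$
Fix a Hermitian metric on $X$ and put $\Delta:=i\Lambda\partial\dbar$.

\begin{lm}\label{height}
One can choose $t$ such that $\Delta t$ is a non-zero constant and $0$ is a regular value.
\end{lm}
\pf On $C^\infty(X,\R)$ the operator $\Delta$ has index $0$. By the maximum principle its kernel is $\R$ and its image does not contain $1$. Hence, after adding to $t$ a function lifted from $X$, the $T$-invariant function $\Delta t$ is constant.

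If this constant were $0$, the form $\eta=i\partial\dbar t$ on $X$ would be exact and anti-selfdual, so $\|\eta\|^2=-\int_X\eta\wedge\eta=0$. Then $\partial t$ would be a non-zero holomorphic 1-form on $X$, which is impossible. Finally, add a generic constant to $t$.
\qed

For $\lambda\in\C^*$ let $\cP_\lambda$ be the flat line bundle on $X$ whose sections are the functions $f$ on $Y$ with $T^*f=\lambda f$.

\begin{lm}\label{flat}
One has $H^0(X,\cK\otimes\cP_\lambda)=0$ for every $\lambda$. For $\lambda\ne1$, all cohomology groups of $\cP_\lambda$ and of $\cK\otimes\cP_\lambda$ vanish.
\end{lm}
\pf A non-zero section of $\cK\otimes\cP_\lambda$ would have a divisor of class $K\neq0$, contrary to the assumption. A non-zero section $f$ of $\cP_\lambda$ has no zeros, again by the assumption. So $df/f$ is a holomorphic 1-form on $X$, whence $f$ is constant and $\lambda=1$. Serre duality and $\chi(\cP_\lambda)=\chi(\cO_X)=0$ give the rest.
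\qed

\subsection{A cohomology class with compact support}

\begin{pr}\label{class}
There exists $e\in H^2_c(Y,\Z)$ with $e^2=K\cdot e<0$.
\end{pr}
\pf The surface $X_n:=Y/\langle T^n\rangle$ has signature $-n$, and $p_g(X_n)=0$ by Lemma \ref{flat}. In particular every class in $H^2(X_n,\Z)$ is the Chern class of a holomorphic line bundle. If such a class had positive square, $X_n$ would be projective (\cite{BHPV}, IV.6.2), and averaging a K\"ahler form would make $X$ K\"ahlerian. So the intersection form of $X_n$ is negative definite of rank $n$.

The hypersurface $\Sigma:=t^{-1}(0)$ embeds in $X_n$, and its complement is identified with $U_n:=\{0<t<n\}\subset Y$. A 2-cycle in $\Sigma$ can be pushed off $\Sigma$, so it has square zero and vanishes in $H_2(X_n,\Q)$. Therefore, in the exact sequence
$$H^2_c(U_n,\Z)\longrightarrow H^2(X_n,\Z)\longrightarrow H^2(\Sigma,\Z)\ ,$$
the second map takes values in the torsion subgroup. Let $g$ be the order of this subgroup; it does not depend on $n$. Since $H^2(X_n,\Z)/{\rm Tors}$ is unimodular, the image $\Gamma_n$ of $H^2_c(U_n,\Z)$ in $H^2(X_n,\R)$ is a lattice of covolume at most $g$.

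Taking $n=1$, we find $k\in H^2_c(U_1,\Q)$ which maps to $K$. Its translates $k_j:=T^j_*k$ satisfy
$$k_i\cdot k_j=-\delta_{ij}\ ,\qquad K\cdot k_j=-1\ .$$
Thus $k_0,\dots,k_{n-1}$ define an orthonormal basis of $H^2(X_n,\R)$, by which we identify this space with $\R^n$.

We claim that $\Gamma_n\subset\Z^n$. For $x\in H^2_c(U_n,\Z)$ put $x_j:=-x\cdot k_j\in\Q$ and $p(z):=\sum x_jz^j$. Computing in $X_{n+l}$, we get
$$\sum_j x_jx_{j-l}=-x\cdot T^l_*x\in\Z\qquad\hbox{for all } l\geq0\ .$$
So $p(z)p(z^{-1})$ has integer coefficients. By Gauss's lemma the square of the content of $p$ is an integer. The content is rational, so it is an integer too, and the claim follows.

Hence $\Gamma_n$ has index at most $g$ in $\Z^n$. For $n=g$, two of the $g+1$ vectors $0,\ k_0,\ k_0+k_1,\ \dots,\ k_0+\dots+k_{g-1}$ are congruent modulo $\Gamma_g$. So a sum $k_i+\dots+k_j$ with $i\leq j$ is the image of a class $e\in H^2_c(U_g,\Z)$, and $e^2=K\cdot e=-(j-i+1)$.
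\qed

\section{A complex of decaying forms}\label{complex}

Let $\tau$ be a smooth function on $Y$ which equals $|t|$ where $|t|\geq1$. A form has {\it exponential growth} if it belongs to $e^{c\tau}W$ for some $c$. We denote by $\rho_\pm$ smooth functions equal to $0$ for $\pm t\leq r$ and to $1$ for $\pm t\geq r+1$, where $r>0$ is as large as the context requires.

\subsection{The periodic case}

Let $\cF$ be $\cO$ or $\cK$. For $\zeta\in\C$ consider the following operators on $\cF$-valued $(0,*)$-forms:
$$\delta_\zeta:=e^{-\zeta t}\,\dbar\, e^{\zeta t}=\dbar+\zeta\,\dbar t\wedge\ ,\qquad \eth_\zeta:=\delta_\zeta+\delta_\zeta^*\ .$$
They are $T$-invariant, so they also act on $X$. There $\delta_\zeta$ is the Dolbeault operator of $\cF\otimes\cP_{\lambda}$, with $\lambda=e^\zeta$.

\begin{lm}\label{periodic}
Let $c\in\R\setminus\{0\}$. On $Y$ one has $\|u\|\leq C_c\|\eth_cu\|$ for all $u\in W$, and the complex $(e^{ct}W,\dbar)$ of $\cF$-valued forms is exact.
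\end{lm}
\pf By Lemma \ref{flat}, the operators $\eth_{c+i\theta}$, $\theta\in[0,2\pi]$, are invertible on $X$. Their inverses are uniformly bounded, because the interval is compact. For $u$ with compact support in $Y$, define forms on $X$ by
$$u_\theta:=\sum_{j\in\Z}(T^j)^*(e^{-i\theta t}u)\ .$$
Then $(\eth_cu)_\theta=\eth_{c+i\theta}u_\theta$, and Parseval's identity gives $\int_0^{2\pi}\|u_\theta\|^2d\theta=2\pi\|u\|^2$. This proves the estimate, which extends to $W$ by density. By Hodge theory $(W,\delta_c)$ is exact.
\qed

\begin{lm}\label{liouville}
A holomorphic function of exponential growth on $Y$ is constant. A holomorphic 2-form of exponential growth on $Y$ vanishes.
\end{lm}
\pf Fix $c>0$, and let $V$ be the space of holomorphic sections $u$ of $\cF$ in $e^{c\tau}W$. The estimate of Lemma \ref{periodic} for $\eth_{\pm c}$, applied to $e^{\mp ct}\rho_\pm u$, bounds $\|e^{-c\tau}u\|$ by a multiple of the $L^2$ norm of $u$ on a fixed compact set. By Montel's theorem $V$ is finite dimensional.

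The operator $T^*$ acts on $V$, and its eigenvectors are sections of the bundles $\cF\otimes\cP_\lambda$. For $\cF=\cK$ there are none, so $V=0$. For $\cF=\cO$ the only eigenvectors are the constants. If $V\ne\C$, the Jordan form gives $f\in V$ with $T^*f=f+1$. Then $\exp(2\pi if)$ is a non-constant holomorphic function on $X$, which is absurd.
\qed

\subsection{Admissible line bundles}

An {\it admissible bundle} is a holomorphic line bundle $\cM$ on $Y$, together with a smooth frame $\varepsilon$ defined outside a compact set, such that
$$\dbar\varepsilon=a\otimes\varepsilon\ \hbox{ near infinity, for some $(0,1)$-form }a\in e^{-\tau}W\ .$$
We give $\cM$ a metric and a connection for which $\varepsilon$ is unitary and parallel near infinity. The frame defines a Chern class $m\in H^2_c(Y,\Z)$. The bundle $\cO$ with the frame $1$ is admissible, and so are tensor products, duals and translates of admissible bundles.

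Let $A^q(\cM)$ be the space of $\cM$-valued $(0,q)$-forms in $e^{-\tau}W$. We write $H^q(\cM)$ for the cohomology of $(A^*(\cM),\dbar)$, $h^q(\cM)$ for its dimension, and $\chi(\cM)$ for the Euler characteristic.

\begin{pr}\label{coh}
Let $\cM$ be an admissible bundle with Chern class $m$.
\begin{enumerate}
\item The spaces $H^q(\cM)$ are finite dimensional, and
$$\chi(\cM)=\chi(\cO)+\tfrac12(m^2-K\cdot m)\ .$$
\item $H^2(\cM)=0$.
\item Every closed form in $A^1(\cO)$ is $\dbar u$ for a bounded smooth function $u$. Moreover $h^1(\cO)\leq1$, so $\chi(\cO)\geq-1$.
\end{enumerate}
\end{pr}
\pf 1. The complex is isomorphic to $(W,\delta)$, where $\delta=e^{\tau}\dbar e^{-\tau}$. For $t\to\pm\infty$, in the frame $\varepsilon$, the operator $\eth=\delta+\delta^*$ differs from $\eth_{\mp1}$ by a term of order zero, defined by $a$, which tends to $0$. By Lemma \ref{periodic}, $\eth$ is coercive at infinity. So the cohomology is finite dimensional, and $\chi(\cM)$ is the index of $\eth$ from even to odd forms.

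Cutting off $a$ near infinity changes $\eth$ by a compact operator $L^2_1\to L^2$. After this change the operators for $\cM$ and for $\cO$ agree outside a compact set, and a neighbourhood of this set embeds in $X_n$ for large $n$. By the relative index theorem and the Atiyah-Singer formula on $X_n$, the two indices differ by $\frac12(m^2-K\cdot m)$.

\medskip
2. By Hodge theory a class in $H^2(\cM)$ is given by a $(0,2)$-form $v\in W$ with $\dbar^*(e^\tau v)=0$. The conjugate Hodge star of $e^\tau v$ is a holomorphic section $u\in e^\tau W$ of $\cK\otimes\cM^{-1}$. We must show that $u=0$.

Suppose that $u\in e^{c\tau}W$ with $c\in\frac12+\Z$; this holds for $c=\frac32$. Using $\varepsilon$, regard $\rho_+u$ as a section of $\cK$. Its $\dbar$-derivative equals $a\otimes\rho_+u$ outside a compact set, so it lies in $e^{(c-1)t}W$. By Lemma \ref{periodic},
$$\dbar(\rho_+u)=\dbar u'\quad\hbox{for some } u'\in e^{(c-1)t}W\ ,$$
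and Lemma \ref{liouville} gives $\rho_+u=u'$. The same argument applies to $\rho_-u$, with $-t$ in place of $t$. Hence $u\in e^{(c-1)\tau}W$. By induction, $u$ decays faster than any exponential.

The Chern curvature of $\cK\otimes\cM^{-1}$ is bounded, so $\Delta\log|u|^2$ is bounded on $\{u\neq0\}$. By Lemma \ref{height} there is $N\in\R$ such that $\psi:=\log|u|^2+Nt$ satisfies $\Delta\psi>0$ on this set. But $\psi\to-\infty$ at infinity. If $u$ were not identically zero, $\psi$ would attain its maximum at a point of $\{u\ne0\}$, and there $\Delta\psi\leq0$.

\medskip
3. A closed form $\alpha\in A^1(\cO)$ lies in both $e^{-t}W$ and $e^tW$. By Lemma \ref{periodic} there are unique functions $u_\pm\in e^{\mp t}W$ with $\dbar u_\pm=\alpha$. By Lemma \ref{liouville} the difference $u_+-u_-$ is a constant, so $u_+$ is bounded. This constant depends linearly on $\alpha$, and when it vanishes one has $u_+\in A^0(\cO)$.
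\qed

\subsection{A bounded holomorphic section}

\begin{pr}\label{section}
There exist an admissible bundle $\cL$ whose Chern class is the class $e$ of Proposition \ref{class}, a holomorphic section $s\neq0$ of $\cL$, and constants $c_\pm\in\C$, such that
$$s-(c_+\rho_++c_-\rho_-)\varepsilon\in A^0(\cL)\ .$$
\end{pr}
\pf Represent $e$ by a smooth line bundle with a frame $\varepsilon$ near infinity. Choose a semiconnection $\delta$ on it with $\delta\varepsilon=0$ near infinity. Then $\delta^2$ is a scalar $(0,2)$-form with compact support. Since $H^2(\cO)=0$, we have $\delta^2=-\dbar a$ with $a\in A^1(\cO)$. So $\delta+a$ is integrable, and defines an admissible bundle $\cL$.

By Proposition \ref{coh}, $h^0(\cL)-h^1(\cL)=\chi(\cO)\geq-1$. If $h^0(\cL)>0$ we are done, with $c_\pm=0$. Otherwise $h^1(\cL)\leq1$, so the two closed forms $\dbar(\rho_\pm\varepsilon)\in A^1(\cL)$ satisfy a relation
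$$c_+\dbar(\rho_+\varepsilon)+c_-\dbar(\rho_-\varepsilon)=\dbar v\ ,\qquad v\in A^0(\cL)\ ,\quad (c_+,c_-)\ne(0,0)\ .$$
Put $s:=(c_+\rho_++c_-\rho_-)\varepsilon-v$.
\qed

Note that $s$ is bounded with all its derivatives, and that $s/\varepsilon\to c_\pm$ as $t\to\pm\infty$. We denote by $D$ the zero divisor of $s$.

\section{A Mittag-Leffler problem on the translates of $D$}\label{ML}

\subsection{Solutions which vanish on a curve}

In this subsection $Z\subset Y$ is a finite union of translates of the support of $D$, regarded as a reduced curve. It is the zero set of a product $\sigma$ of translates of $s$. This product is a holomorphic section of an admissible bundle $\cN$, and it is bounded with all its derivatives.

Let $\D$ be the unit disc. We fix a function $\kappa\in C^\infty_c(\D)$ which equals $1$ near the closed disc of radius $\frac12$.

\begin{lm}\label{division}
Let $\cM$ be admissible, and let $\varphi\in A^2(\cM)$ have compact support.
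\begin{enumerate}
\item If $\varphi$ vanishes near $Z$, then $\varphi=\dbar\gamma$ for a form $\gamma\in A^1(\cM)$ which vanishes at every point of $Z$.
\item In general, $\varphi=\dbar\gamma$ for a form $\gamma\in A^1(\cM)$ which vanishes at every point of $Z$ outside a compact set.
\end{enumerate}
\end{lm}
\pf 1. The form $\varphi/\sigma$ is smooth and has compact support. Since $H^2(\cM\otimes\cN^{-1})=0$, it equals $\dbar\gamma'$ with $\gamma'\in A^1(\cM\otimes\cN^{-1})$. Put $\gamma:=\sigma\gamma'$.

\medskip
2. Every point of $Y$ is the centre of a bidisc $\D^2$, with coordinates $(z,w)$, on which $\cM$ is trivial and $Z\cap\D^2\subset\{|w|<\frac12\}$. Indeed, choose a small closed disc in a line $\{z=0\}$ which meets $Z$ at most in its centre, take $|z|$ small, and rescale.

By a partition of unity we may suppose that $\varphi=g\,d\bar z\wedge d\bar w$, with $g$ compactly supported in $\D\times\{|w|<\frac12\}$. Let $G$ be the Cauchy transform of $g$ in the variable $w$, so that $\partial G/\partial\bar w=g$. The form $\gamma_0:=-\kappa(w)G\,d\bar z$ has compact support in $\D^2$, and
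$$\varphi-\dbar\gamma_0=-\frac{\partial\kappa(w)}{\partial\bar w}\,G\,d\bar z\wedge d\bar w$$
vanishes near $Z$. Apply 1.\ to this form, and add $\gamma_0$ to the solution.
\qed

The second statement shows that, along $Z$, the bundle $\cL$ is holomorphically trivial near infinity.

\begin{co}\label{frame}
Outside a compact set, $\cL$ has a smooth frame $\varepsilon'$ such that $|\varepsilon'|$ and $|\varepsilon'|^{-1}$ are bounded and $\dbar\varepsilon'$ vanishes at the points of $Z$.
\end{co}
\pf Near infinity $\dbar\varepsilon=a\otimes\varepsilon$, with $a\in A^1(\cO)$. By integrability $\dbar a$ has compact support. Write $\dbar a=\dbar\gamma$ as in the second part of Lemma \ref{division}. By the third part of Proposition \ref{coh}, $a-\gamma=\dbar u$ with $u$ bounded. The frame $\varepsilon':=e^{-u}\varepsilon$ satisfies $\dbar\varepsilon'=\gamma\otimes\varepsilon'$.
\qed

The first statement allows us to prescribe a pole.

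\begin{pr}\label{pole}
Let $\cM$ be admissible, and let $B_1,\dots,B_N$ be distinct irreducible components of $Z$, with $N>h^1(\cM)$. Let $y_i\in B_i$ be smooth points of $Z$. Then, for some $i$, the pull-back of $\cM$ to the normalization of $B_i$ has a meromorphic section $\beta$ which has a simple pole at $y_i$, has no other pole, and tends to $0$ at infinity.
\end{pr}
\pf Choose disjoint bidiscs centred at the points $y_i$, with coordinates $(z_i,w_i)$ in which $Z=\{w_i=0\}$. Trivialize $\cM$ holomorphically on each of them. The $\cM$-valued forms
$$\alpha_i:=\kappa(w_i)\,\frac{\dbar\kappa(z_i)}{z_i}$$
are smooth with compact support, and $\dbar\alpha_i$ vanishes near $Z$. By Lemma \ref{division} there are forms $\gamma_i\in A^1(\cM)$, vanishing on $Z$, such that $\alpha_i-\gamma_i$ is closed. Since $N>h^1(\cM)$, there is a relation
$$\sum_j b_j(\alpha_j-\gamma_j)=\dbar v\ ,\qquad v\in A^0(\cM)\ ,$$
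in which some coefficient $b_i$ is not zero. On $B_i$ this relation reads $b_i\,\dbar\kappa(z_i)/z_i=\dbar v$. Therefore
$$\beta:=b_i\,\frac{\kappa(z_i)}{z_i}-v$$
is meromorphic on the normalization of $B_i$, with the required pole. It tends to $0$ at infinity, because $v$ does and the normalization maps properly to $Y$.
\qed

\subsection{The components of $D$ descend to $X$}

\begin{thry}\label{descent}
For every irreducible component $B$ of $D$, the image $\pi(B)$ is contained in a compact curve of $X$.
\end{thry}
\pf If the distinct translates of $B$ form a locally finite family, their union is a $T$-invariant closed analytic curve, and it descends to $X$. Suppose that they do not. Then $B$ is not compact. Moreover, since the components of $D$ form a locally finite family, infinitely many distinct translates of $B$ are not contained in $D$.

Choose $N>h^1(\cL^{-1})$ such translates $B_1,\dots,B_N$, and let $Z$ be the union of corresponding translates of $D$. Choose smooth points $y_i$ of $Z$ with $y_i\in B_i\setminus D$. Proposition \ref{pole} gives a meromorphic section $\beta$ of $\cL^{-1}$ on the normalization $R$ of some $B_i$. The Riemann surface $R$ is connected and non-compact. The meromorphic function
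$$f:=s\beta:R\longrightarrow\P^1$$
has exactly one pole, which is simple, and it tends to $0$ at infinity.

Thus $f$ is proper of degree one over $\P^1\setminus\{0\}$. Being open, it is injective on all of $R$. It cannot take the value $0$, because $R$ is not compact. So $f$ is an isomorphism $R\to\P^1\setminus\{0\}$. In other words $R$ has a single end, which is a punctured disc with coordinate $f$.

The punctured disc is connected and $t$ is proper on $R$. So, as $f\to0$, either $t\to+\infty$ or $t\to-\infty$; say $t\to+\infty$, the other case being symmetric. Then $t$ is also unbounded above on $B$, which is a translate of $B_i$. Since $s$ vanishes on $B$, we get $c_+=0$. Hence $s$, like $\beta$, tends to $0$ at the puncture of $R$.

Using the frame of Corollary \ref{frame}, write near the puncture
$$f=(s/\varepsilon')\cdot(\beta\,\varepsilon')\ .$$
Both factors are holomorphic functions of the coordinate $f$, and both tend to $0$ as $f\to0$. Their product is therefore divisible by $f^2$, a contradiction.
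\qed

It remains to examine the classes of the curves.

\medskip
\pf (of Theorem \ref{main}) Suppose that the theorem fails for $X$, so that all the results above apply. Let $C\subset X$ be an irreducible curve. Since $K^2=-1$, its rational class is $nK$ with $n\in\Z$. The adjunction formula gives
$$-2\leq 2p_a(C)-2=-n^2-n\ ,$$
so $-2\leq n\leq1$, and the assumption leaves only $n=-2$. Then $C$ is a smooth rational curve with $C^2=-4$. Two distinct curves of this class would have intersection number $-4$, so $X$ has at most one irreducible curve.

The divisor $D$ is not empty, because $e\cdot c_1(\cL)=e^2\neq0$. By Theorem \ref{descent}, the curve $C$ exists and $D$ is supported on $\pi^{-1}(C)$. This preimage is a disjoint union of copies $C_j$ of $C$, since $C$ is simply connected. Writing $D=\sum m_jC_j$ with $m_j\geq0$, we obtain
$$e\cdot C_j=\deg(\cL|_{C_j})=-4m_j\leq0\qquad\hbox{for all } j\ .$$
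On the other hand, $e$ has compact support, and
$$\sum_je\cdot C_j=e\cdot\pi^*[C]=-2K\cdot e>0\ .$$
This contradiction proves the theorem.
\qed

\noindent{\bf Remark:} Sections \ref{complex} and \ref{ML}, up to Theorem \ref{descent}, use the standing assumption only through Lemma \ref{flat} and Proposition \ref{class}. On a class $VII$ surface with arbitrary $b_2>0$ and no curves, Lemma \ref{flat} holds with the same proof, and a class $e$ is provided by Donaldson's theorem (\cite{Op}, Lemma 3.1). So the same argument, with this one additional input, shows that every class $VII$ surface with $b_2>0$ has a curve. This statement is of course contained in the main result of \cite{Op}.

\end{document}
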